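\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{claim}{Claim}
\newtheorem{maintheorem}{Theorem}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\BM}{BM}

\newcommand{\dD}{\mathbb{D}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\val}{\mathsf{val}}
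\newcommand{\cmp}{\mathsf{cmp}}

\title{The Hierarchy of Tactics in the Completeness Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E40, Secondary: 03E05, 03E35, 91A44}
\keywords{Strategic closure, $k$-tactics, Banach--Mazur game, Telg\'arsky's conjecture, Strong distributivity}

\begin{document}

\begin{abstract}
A $k$-tactic in the completeness game on a forcing notion is a strategy which consults only the last $k$ moves of the opponent. Without large cardinals, we construct a model of $\CH$ in which, for every $k\geq1$, some complete Boolean algebra admits a winning $(k+1)$-tactic but no winning $k$-tactic. The examples also yield zero-dimensional Hausdorff spaces witnessing Telg\'arsky's conjecture from 1987. Together with work of Brian, Dow, Milovich and Yengulalp, this shows that the existence of such algebras and spaces is independent of $\ZFC$. We also answer a question of Jakob by showing in $\ZFC$ that no amount of strong distributivity implies strategic closure.
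\end{abstract}

\maketitle

\section{Introduction}

In the \emph{completeness game} on a poset, introduced by Jech (see \cite{JechGame}) and extended to transfinite lengths by Foreman (see \cite{Foreman}), two players called INC and COM build a descending sequence of conditions. COM tries to ensure that lower bounds exist at limit stages. Many regularity properties of forcing notions measure how well she can do this. Jakob showed in \cite{Jakob} that INC has no winning strategy in the game of length $\kappa$ exactly when the poset is \emph{strongly ${<}\,\kappa$-distributive}, a property he used to preserve disjoint stationary sequences. If COM has a winning strategy, the poset is \emph{strategically closed}. If the poset is countably closed, she wins the game with $\omega$ rounds without remembering anything.

The distance between the last two properties has been studied since the game was introduced. By results of Foreman, Vojt\'a\v{s} and Veli\v{c}kovi\'c (see \cite{Foreman}, \cite{Vojtas} and \cite{Velickovic}), a strategically closed complete Boolean algebra of density at most $2^{\aleph_0}$ has a countably closed dense subset. Jech and Shelah (see \cite{JechShelah}) showed that this can fail for larger algebras. A natural scale for the distance is given by \emph{$k$-tactics}, the strategies which depend only on the last $k$ moves of INC:
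\begin{align*}
\text{countably closed dense subset}&\;\Rightarrow\;\text{winning $1$-tactic}\;\Rightarrow\;\text{winning $2$-tactic}\\
&\;\Rightarrow\;\cdots\;\Rightarrow\;\text{winning strategy}.
\end{align*}

The same scale has a long history for the topological version of the game, the Banach--Mazur game. Debs (see \cite{Debs}) found a space with a winning $2$-tactic but no winning $1$-tactic. Telg\'arsky then conjectured that for every $k$ there is a space with a winning $(k+1)$-tactic but no winning $k$-tactic (see \cite[Page 236]{Telgarsky} and \cite[Conjecture 2]{BJS}). The obstacle is a coding argument of Debs and Galvin: as soon as COM sees two moves, she can use antichains to send messages to herself, and these can often hold the entire history of the play. Brian, Dow, Milovich and Yengulalp (see \cite{BDMY}) proved from $\GCH+\square$ that this coding is available in every $T_3$ space, and their proof applies to Boolean algebras as well. So in $L$ the scale collapses at $k=2$. Further cases of the collapse were studied by Soyarslan and \"Onal (see \cite{SoyarslanOnal} and \cite{SoyarslanOnal2}).

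We will show that the scale can be strict at every level, and that no large cardinals are needed for this:

\begin{maintheorem}\label{Thm1}
Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$ and assume $\square(\kappa^{+j})$ for $1\leq j<\omega$. There is a ${<}\,\kappa$-closed and $\kappa^+$-cc forcing extension in which the following hold:
\begin{enumerate}
\item For every $k\geq1$ there is a $\kappa$-strategically closed complete Boolean algebra on which COM has a winning $(k+1)$-tactic but no winning $k$-tactic.
\item There is a $\kappa$-strategically closed and $\kappa^+$-cc complete Boolean algebra on which COM has no winning $k$-tactic for any $k$.
\end{enumerate}
\end{maintheorem}

The hypotheses hold in $L$ for every regular uncountable $\kappa$. For $\kappa=\omega_1$, the extension satisfies $\CH$.

In a Boolean algebra, COM has to secure a whole condition below the play, whereas in a space a single point suffices. Our algebras come from spaces in which these two goals coincide, so we also obtain:

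\begin{maintheorem}\label{Thm2}
In the extension from Theorem \ref{Thm1}, for every $k\geq1$ there is a zero-dimensional Hausdorff space on which the second player has a winning $(k+1)$-tactic but no winning $k$-tactic in the Banach--Mazur game. Hence, if $\ZFC$ is consistent, Telg\'arsky's conjecture for $T_3$ spaces is independent of $\ZFC+\CH$.
\end{maintheorem}

On the other side of strategic closure, Jakob asked whether $\ZFC$ proves the existence of a strongly ${<}\,\kappa$-distributive poset which is not $\kappa$-strategically closed (see \cite[Question 6.2]{Jakob}; for the related cut and choose games, see \cite{Levine}). A short separate argument shows that it does:

\begin{maintheorem}\label{Thm3}
For every uncountable cardinal $\kappa$ there is a strongly ${<}\,\kappa$-distributive poset which is not $(\omega+1)$-strategically closed. The completeness game on this poset is undetermined for every length $\delta$ with $\omega<\delta\leq\kappa$.
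\end{maintheorem}

The proof of Theorem \ref{Thm1} has two main ideas. The first is to treat the messages of COM as a resource. On our posets, she can lower the size of her memory by one cardinal if she is allowed to see one more move. Exact levels of the hierarchy can therefore be extracted from lower bounds which are far from sharp. The second idea provides these lower bounds. With a block of $k$ moves, INC can hide his opening move from a $k$-tactic, but only in the last round of the block. He therefore runs $k$ staggered sequences of blocks on $k$ disjoint intervals of cardinals, so that every round is the last round of some block.

Section 2 collects definitions and known results. Section 3 introduces tactics with memory. Section 4 contains the combinatorics of the staggered blocks. In Section 5, we define the forcing extension and the posets which live in it. The main theorems are proved in Section 6.

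\section{Preliminaries}

Our notation is standard (see \cite{JechBook}), and $p\leq q$ means that $p$ is the stronger condition. We write $|s|$ for the length of a sequence $s$ and $A^{\leq k}$ for the set of nonempty sequences from $A$ of length at most $k$. Products of cardinals are ordered coordinatewise. A Boolean algebra is regarded as the poset of its nonzero elements.

\begin{definition}
Let $\dP$ be a poset and $\delta$ an ordinal. In the game $G(\dP,\delta)$, the players build a descending sequence $(p_\alpha)_{0<\alpha<\delta}$. INC moves at odd stages and COM at even stages, including limits. COM wins if she is always able to move. $\dP$ is \emph{$\delta$-strategically closed} if she has a winning strategy.
\end{definition}

We abbreviate $G(\dP,\omega+1)$ by $G(\dP)$ and divide this game into rounds. In round $n\in\omega$, INC plays $p_n$ and COM answers with $p_n'$, where $p_0\geq p_0'\geq p_1\geq p_1'\geq\dots$, and COM wins if the sequence has a lower bound. The \emph{Banach--Mazur game} $\BM(Y)$ on a space $Y$ is played in the same way with nonempty open sets, and COM wins if their intersection is nonempty.

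\begin{definition}
Let $k\geq1$. The \emph{$k$-window at $n$} of a sequence $(p_i)_{i\in\omega}$ consists of the terms $p_i$ with $\max\{0,n-k+1\}\leq i\leq n$, in their given order. A \emph{$k$-tactic} on $\dP$ is a function $\tau\colon\dP^{\leq k}\to\dP$ such that $\tau(W)$ extends the last term of $W$. It is \emph{winning} if COM wins every play of $G(\dP)$ in which she always answers by applying $\tau$ to the current $k$-window of the moves of INC. Tactics in $\BM(Y)$ are defined likewise.
\end{definition}

\begin{lemma}\label{Dense}
Let $\dD\subseteq\dP$ be dense. Then COM has a winning $k$-tactic on $\dP$ if and only if she has one on $\dD$. Moreover, $\dP$ is $\delta$-strategically closed if and only if $\dD$ is.
\end{lemma}

\begin{proof}
Fix $\pi\colon\dP\to\dD$ with $\pi(p)\leq p$. To pass from $\dP$ to $\dD$, apply $\pi$ to the answers of COM. To pass from $\dD$ to $\dP$, apply $\pi$ to the moves of INC before answering them.
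\end{proof}

One half of our independence results is the following theorem:

\begin{fact}[{\cite{BDMY}}]\label{BDMYFact}
Assume $\GCH+\square$, which holds in $L$.
\begin{enumerate}
\item Every separative $\lambda$-cc poset has a dense subset $\dD$ such that each condition extends fewer than $\lambda$ elements of $\dD$.
\item If $Y$ is a $T_3$ space and COM has a winning strategy in $\BM(Y)$, she has a winning $2$-tactic.
\end{enumerate}
\end{fact}

Part (2) is derived from (1) by Galvin's coding argument (see \cite[Section 2]{BDMY}). We record its version for posets.

\begin{lemma}\label{Galvin}
Assume $\GCH+\square$. If $\dP$ is separative and COM has a winning strategy $\sigma$ in $G(\dP)$, she has a winning $2$-tactic.
\end{lemma}

\begin{proof}
By Lemma \ref{Dense}, we may work separately below the members of a maximal antichain. Atoms are trivial, so we may assume that there is an uncountable $\lambda$ such that $\dP$ is $\lambda$-cc and has antichains of every size ${<}\,\lambda$ below every condition. By Fact \ref{BDMYFact} (1), we may also assume that every $p$ has fewer than $\lambda$ weakenings. So there are pairwise incompatible conditions $p^h\leq p$, indexed by the finite sequences $h$ of weakenings of $p$.

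When INC has played $p_0,\dots,p_n$, let COM answer as $\sigma$ would answer $\hat p_0,\dots,\hat p_n$, where $\hat p_i:=p_i^{(p_0,\dots,p_{i-1})}$. This strategy wins. It is a $2$-tactic because $p_{n+1}\leq\hat p_n$, so that $p_n$ and $p_{n+1}$ determine $p_0,\dots,p_{n-1}$.
\end{proof}

For Theorem \ref{Thm3}, recall that $\dP$ is \emph{strongly ${<}\,\kappa$-distributive} if, given $p\in\dP$ and open dense sets $(D_\alpha)_{\alpha<\kappa}$, there is a descending sequence $(p_\alpha)_{\alpha<\kappa}$ below $p$ with $p_\alpha\in D_\alpha$ for all $\alpha$.

\begin{fact}[{\cite[Section 3]{Jakob}}]\label{JakobFact}
$\dP$ is strongly ${<}\,\kappa$-distributive exactly when INC has no winning strategy in $G(\dP,\kappa)$.
\end{fact}

The square principles in Theorem \ref{Thm1} are used only to obtain the following objects:

\begin{definition}
Let $\kappa<\lambda$ be regular. A \emph{$\kappa$-system of trees on $\lambda$} is a sequence $(<_t)_{t<\kappa}$ such that
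\begin{enumerate}
\item each $<_t$ is a tree order on $\lambda$ which is contained in the usual order,
\item if $t\leq t'$ and $\alpha<_t\beta$, then $\alpha<_{t'}\beta$,
\item whenever $\alpha<\beta<\lambda$, there is $t<\kappa$ with $\alpha<_t\beta$,
\item no $<_t$ has a chain of size $\lambda$.
\end{enumerate}
\end{definition}

\begin{fact}[{\cite{LambieHansonLuecke}}]\label{SystemFact}
If $\kappa<\lambda$ are regular and $\square(\lambda)$ holds, there is a $\kappa$-system of trees on $\lambda$.
\end{fact}

To be precise, Lambie-Hanson and L\"ucke show that $\square(\lambda)$ implies $\square^{\mathrm{ind}}(\lambda,\kappa)$. This principle provides, for each limit $\beta<\lambda$, an ordinal $i(\beta)<\kappa$ and clubs $C_{\beta,t}\subseteq\beta$ for $i(\beta)\leq t<\kappa$ which increase with $t$ and satisfy the following:
\begin{itemize}
\item If $\alpha\in\acc(C_{\beta,t})$, then $i(\alpha)\leq t$ and $C_{\alpha,t}=C_{\beta,t}\cap\alpha$.
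\item Every limit $\alpha<\beta$ lies in $\acc(C_{\beta,t})$ for some $t$.
\item There is no club $C\subseteq\lambda$ such that for each $\alpha\in\acc(C)$, $C\cap\alpha$ is one of the sets $C_{\alpha,t}$.
\end{itemize}
Let $\alpha<_t\beta$ if $i(\beta)\leq t$ and $\alpha\in\acc(C_{\beta,t})$. This is a system of trees on the limit ordinals below $\lambda$, which we identify with $\lambda$.

\begin{lemma}\label{Antichain}
Let $(<_t)_{t<\kappa}$ be a $\kappa$-system of trees on $\lambda=\chi^+$ and let $t<\kappa$. Every $Z\subseteq\lambda$ of size $\lambda$ contains a $<_t$-antichain of size $\chi$.
\end{lemma}

\begin{proof}
Otherwise $(Z,<_t)$ is a tree of height $\lambda$ whose levels have size ${<}\,\chi$. By a theorem of Kurepa (see \cite[Proposition 7.9]{Kanamori}), such a tree has a cofinal branch, which contradicts (4).
\end{proof}

\section{Tactics with Memory}

In this section, we make the messages from Galvin's argument explicit and show that they can be exchanged for a longer window.

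\begin{definition}
Let $k\geq1$ and let $\mu$ be an infinite cardinal. A \emph{$(k,\mu)$-tactic} on $\dP$ is a function $\sigma\colon\dP^{\leq k}\times\mu\to\dP\times\mu$ such that the first entry of $\sigma(W,m)$ extends the last term of $W$. COM \emph{follows} $\sigma$ if her answers are given by
$$m_0:=0,\qquad(p_n',m_{n+1}):=\sigma(W_n,m_n),$$
where $W_n$ is the $k$-window at $n$ of the moves of INC. We call $\sigma$ \emph{winning} if COM wins whenever she follows it.
\end{definition}

Any set of size at most $\mu$ can serve as the set of memory states. In particular, if $|\dP|\leq\mu$, a winning strategy in $G(\dP)$ yields a winning $(k,\mu)$-tactic for every $k$, since COM can store the whole history.

Memory can be built into the poset. We regard $\Coll(\kappa,\mu)$ as the set of sequences from $\mu$ of length ${<}\,\kappa$, ordered by end-extension.

\begin{lemma}\label{Product}
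Let $\kappa$ be regular and uncountable and let $\mu$ be infinite with $\mu^{<\kappa}=\mu$.
\begin{enumerate}
\item If COM has a winning $k$-tactic on $\dP\times\Coll(\kappa,\mu)$, she has a winning $(k,\mu)$-tactic on $\dP$.
\item If $k\geq2$, the converse holds as well.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), COM simulates a play on the product. Let $c_0:=\emptyset$. When INC plays $p_n$, she pretends that he has played $(p_n,c_n)$. If her tactic answers with $(p_n',c_{n+1})$, she plays $p_n'$. For this, she only needs the $k$-window and the finite sequence $(c_0,\dots,c_n)$, for which there are $\mu$ possibilities. The simulated play has a lower bound, hence so does the actual one.

For (2), let $\sigma$ be a winning $(k,\mu)$-tactic. When INC plays $(p_n,c_n)$, let COM answer with $(p_n',c_n{}^\frown m_{n+1})$, where $p_n'$ and $m_{n+1}$ are obtained by following $\sigma$ on the first coordinate. If the window has length one, then $n=0$ and $m_n=0$. Otherwise, $m_n=c_n(|c_{n-1}|)$ can be read off from the window. So this is a $k$-tactic. It wins because $\sigma$ wins and $\Coll(\kappa,\mu)$ is countably closed.
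\end{proof}

\begin{definition}
A \emph{$\lambda$-gauge} on $\dP$ is a function $\varrho\colon\dP\to\lambda$ such that $q\leq p$ implies $\varrho(q)\geq\varrho(p)$, and the values of $\varrho$ below any condition are unbounded in $\lambda$.
\end{definition}

\begin{lemma}\label{Trade}
Assume that $\dP$ has a $\mu^+$-gauge. If COM has a winning $(k,\mu^+)$-tactic on $\dP$, she has a winning $(k+1,\mu)$-tactic on $\dP$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the gauge and $\sigma$ the given tactic. For $\beta<\mu^+$, fix an injection $\iota_\beta\colon\beta+1\to\mu$. Given the moves $p_n$ of INC, with $k$-windows $W_n$, let $m_0:=0$ and $(p_n',m_{n+1}):=\sigma(W_n,m_n)$. In round $n$, COM plays the least $p_n''\leq p_n'$ (in some fixed well-order) with $\varrho(p_n'')\geq m_{n+1}$. This guarantees $m_n\leq\varrho(p_n)$ for all $n$. At the end of round $n$, she stores $\iota_{\varrho(p_n)}(m_n)<\mu$.

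We check that this is a $(k+1,\mu)$-tactic. Round $0$ is recognized by the length of the window. In round $n+1$, the $(k+1)$-window determines both $W_n$ and $W_{n+1}$. From $p_n$ and the stored value, COM recovers $m_n$. Applying $\sigma$ to $(W_n,m_n)$ gives $m_{n+1}$, and applying it to $(W_{n+1},m_{n+1})$ gives $p_{n+1}'$ and $m_{n+2}$. These determine her answer and the next stored value.

Since $p_{n+1}\leq p_n''\leq p_n'$, the sequence $p_0,p_0',p_1,p_1',\dots$ is a play following $\sigma$. So it has a lower bound.
\end{proof}

\section{Hiding the Opening Move}

From now until the end of the proof of Theorem \ref{Thm2}, let $\kappa$ be as in Theorem \ref{Thm1}. Using Fact \ref{SystemFact}, fix a $\kappa$-system of trees on each $\kappa^{+j}$, $1\leq j<\omega$. Let
$$J:=\{(j,\alpha)\;|\;1\leq j<\omega,\ \alpha<\kappa^{+j}\}.$$
We write $(j,\alpha)<(j,\beta)$ if $\alpha<\beta$, and $(j,\alpha)<_t(j,\beta)$ if $\alpha<_t\beta$ in the system on $\kappa^{+j}$. Pairs with different first entries are unrelated. For $1\leq N<\omega$, let
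$$D_N:=\prod_{1\leq j\leq N}\kappa^{+j}.$$
Every subset of $D_N$ of size at most $\kappa$ is bounded.

Each move in our games will contain an element of $D_N$. In this section, we determine these elements for INC. The reader may think of $g(W)$ below as a bound for the possible answers of COM to a window $W$, and of $F(W)$ as the part of $J$ which she can consult when answering $W$.

\begin{lemma}\label{Caliber}
Let $E$ be a finite product of regular cardinals and $\chi$ an infinite cardinal. If $|Z|=\chi^+$ and $e_z\in E$ for $z\in Z$, there is $Z'\subseteq Z$ of size $\chi$ such that $\{e_z\;|\;z\in Z'\}$ is bounded.
\end{lemma}

\begin{proof}
The product of the factors of size ${\leq}\,\chi$ has size ${\leq}\,\chi$. So there is $Z'$ of size $\chi$ on which these coordinates of $e_z$ are constant. In each remaining factor, every set of size $\chi$ is bounded.
\end{proof}

We first treat a single block of $k$ moves. As in Kuratowski's free set theorem (see \cite{Kuratowski}), each argument of the set mapping costs one cardinal.

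\begin{lemma}\label{OneBlock}
Let $k\geq1$, $\nu\geq\kappa$, $\lambda:=\nu^{+(k+2)}$ and $E:=\prod_{1\leq i\leq k+2}\nu^{+i}$. Let $(<_t)_{t<\kappa}$ be a $\kappa$-system of trees on $\lambda$, $g\colon E^{<\omega}\to E$ and $F\colon E^k\to[\lambda]^{\leq\nu}$. There is $\alpha<\lambda$ such that for all $h\in E^{<\omega}$ and $t<\kappa$, there are $e_1,\dots,e_k\in E$ with the following properties:
\begin{enumerate}
\item $e_{i+1}\geq g(h^\frown(e_1,\dots,e_i))$ for all $i<k$.
\item There is no $\beta\in F(e_1,\dots,e_k)$ with $\alpha\leq_t\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that every $\alpha<\lambda$ has a counterexample $(h_\alpha,t_\alpha)$. There is $t$ such that $t_\alpha=t$ for $\lambda$ many $\alpha$. By Lemma \ref{Antichain}, there is a $<_t$-antichain $Z_0$ of such ordinals with $|Z_0|=\nu^{+(k+1)}$.

We define $e_1,\dots,e_k$ and $Z_0\supseteq\dots\supseteq Z_k$ with $|Z_i|=\nu^{+(k+1-i)}$. Given $Z_i$ and $e_1,\dots,e_i$ for some $i<k$, Lemma \ref{Caliber} provides $Z_{i+1}\subseteq Z_i$ of the required size and $e_{i+1}\in E$ such that
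$$e_{i+1}\geq g(h_\alpha{}^\frown(e_1,\dots,e_i))\quad\text{for all }\alpha\in Z_{i+1}.$$

Since $<_t$ is a tree order, each $\beta<\lambda$ satisfies $\alpha\leq_t\beta$ for at most one $\alpha\in Z_k$. As $|Z_k|=\nu^+$ and $|F(e_1,\dots,e_k)|\leq\nu$, some $\alpha\in Z_k$ satisfies (2). But then $(h_\alpha,t_\alpha)$ is not a counterexample for $\alpha$.
\end{proof}

Concatenating such blocks gives no control over the windows which meet two blocks. The next lemma handles each of these windows on a different interval of cardinals.

\begin{lemma}\label{AllBlocks}
Let $k\geq1$, $N:=k(k+2)$ and $D:=D_N$. Let $g\colon D^{\leq k}\to D$ and $F\colon D^k\to[J]^{\leq\kappa}$. There is $\Delta\colon\kappa^{<\omega}\to D$ with the following property. Let $(t_n)_{n\geq1}$ be any sequence in $\kappa$, let $d_n:=\Delta(t_1,\dots,t_n)$ for $n\in\omega$ and let $W_n$ be the $k$-window at $n$ of $(d_i)_{i\in\omega}$. Then:
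\begin{enumerate}
\item $d_{n+1}\geq g(W_n)$ for all $n$.
\item For every $n\geq k$ there is $j\leq N$ such that no $a\in F(W_n)$ satisfies $(j,d_0(j))\leq_ta$, where $t:=t_{n-k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c<k$, let
$$\nu_c:=\kappa^{+c(k+2)},\qquad j_c:=(c+1)(k+2),\qquad E_c:=\prod_{c(k+2)<j\leq j_c}\kappa^{+j}.$$
Thus $D=E_0\times\dots\times E_{k-1}$, the product $\prod_{c'<c}E_{c'}$ has size at most $\nu_c$, and all subsets of $E_c$ of size at most $\nu_c$ are bounded. We define the components $\Delta_c\colon\kappa^{<\omega}\to E_c$ of $\Delta$ by downward recursion on $c$.

Assume that $\Delta_{c'}$ has been defined for all $c'>c$. Call $d\in D$ \emph{$c$-admissible} if for each $c'>c$, its $E_{c'}$-component is in the range of $\Delta_{c'}$. These ranges have size at most $\kappa$, so each element of $E_c$ is the component of at most $\nu_c$ many $c$-admissible elements. For nonempty $h\in E_c^{<\omega}$, let $\mathcal W_c(h)$ be the set of all sequences of $c$-admissible elements whose $E_c$-components are the last $\min\{k,|h|\}$ terms of $h$. Then $|\mathcal W_c(h)|\leq\nu_c$.

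Let $g_c(h)\in E_c$ bound the $E_c$-components of all $g(W)$ with $W\in\mathcal W_c(h)$, and let $g_c(\emptyset)$ be arbitrary. For $h\in E_c^k$, let
$$F_c(h):=\{\beta\;|\;(j_c,\beta)\in F(W)\text{ for some }W\in\mathcal W_c(h)\},$$
a set of size at most $\nu_c$. Apply Lemma \ref{OneBlock} to $\nu_c$, $g_c$ and $F_c$ to obtain $\alpha_c<\kappa^{+j_c}$. For all $h$ and $t$, fix a block $B_c(h,t)\in E_c^k$ as in that lemma.

Given $(t_n)_{n\geq1}$, define a sequence $(e_n)_{n\in\omega}$ in $E_c$ as follows. Let $e_0:=(0,\dots,0,\alpha_c)$. For $1\leq n\leq c$, let $e_n:=g_c(e_0,\dots,e_{n-1})$. For $m\in\{c+1+ik\;|\;i\in\omega\}$, let
$$(e_m,\dots,e_{m+k-1}):=B_c((e_0,\dots,e_{m-1}),t_m).$$
Then $e_n$ depends only on $t_1,\dots,t_n$, and we let $\Delta_c(t_1,\dots,t_n):=e_n$. Note that $e_{n+1}\geq g_c(e_0,\dots,e_n)$ for all $n$. This completes the recursion.

Now let $d_n$ and $W_n$ be as in the statement. Fix $c<k$ and let $e_n$ be the $E_c$-component of $d_n$. Every $d_n$ is $c$-admissible, so $W_n\in\mathcal W_c(e_0,\dots,e_n)$. Hence $e_{n+1}$ bounds the $E_c$-component of $g(W_n)$. Since $c$ was arbitrary, (1) holds.

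For (2), let $m:=n-k+1\geq1$ and take the $c<k$ with $m\equiv c+1$ modulo $k$. The $E_c$-components of $W_n$ form a block $B=B_c(h,t_m)$, and $F_c(B)$ contains every $\beta$ with $(j_c,\beta)\in F(W_n)$. Since $d_0(j_c)=\alpha_c$, Lemma \ref{OneBlock} (2) shows that $j:=j_c$ is as required.
\end{proof}

\section{The Tower Forcing}

We now add functions $b_a\colon\kappa\times\kappa\to\kappa$ for $a\in J$ such that whenever $a<a'$, we have $b_a(t,\cdot)\leq b_{a'}(t,\cdot)$ for all $t$ above some threshold. The forcing is a variant of Hechler's poset for adding a tower (see \cite{Hechler}). The thresholds are chosen generically, which gives the chain condition. However, they are bounded from below by the systems of trees, so that the values of $b_{a'}(t,\cdot)$ can only bound those of $b_a(t,\cdot)$ through a condition when $a\leq_ta'$.

\begin{definition}
We use two kinds of formal statements:
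\begin{itemize}
\item $\val(a,t,v,w)$, where $a\in J$ and $t,v,w<\kappa$. It stands for ``$b_a(t,v)=w$''.
\item $\cmp(a,a',\theta)$, where $\theta<\kappa$ and $a<_\theta a'$. It stands for ``$b_a(t,v)\leq b_{a'}(t,v)$ for all $t\geq\theta$ and all $v$''.
\end{itemize}
For a set $q$ of statements and $t<\kappa$, let $\leq_t^q$ be the reflexive and transitive closure on $J$ of
$$\{(a,a')\;|\;\cmp(a,a',\theta)\in q\text{ for some }\theta\leq t\}.$$
The poset $\dQ$ consists of all sets $q$ of fewer than $\kappa$ statements such that $w\leq w'$ whenever $\val(a,t,v,w),\val(a',t,v,w')\in q$ and $a\leq_t^qa'$. It is ordered by $\supseteq$. We let $\supp(q)$ be the set of elements of $J$ mentioned in $q$.
\end{definition}

Note that $a\leq_t^qa'$ implies $a\leq_ta'$. Subsets of conditions are conditions, so two conditions are compatible exactly when their union is a condition.

\begin{lemma}\label{QBasic}
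$\dQ$ is ${<}\,\kappa$-closed and $\kappa^+$-cc.
\end{lemma}

\begin{proof}
A failure of the defining requirement involves only finitely many statements. So the union of a descending sequence of length ${<}\,\kappa$ is a condition.

Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma and a count of isomorphism types show that among any $\kappa^+$ conditions, there are distinct $q$ and $q'$ and a bijection $\pi\colon\supp(q')\to\supp(q)$ which fixes $\supp(q)\cap\supp(q')$ pointwise and carries $q'$ to $q$. Extend $\pi$ by the identity on $\supp(q)$. The resulting map sends each statement in $q\cup q'$ to a statement in $q$. It would therefore turn a failure of the requirement in $q\cup q'$ into a failure in $q$. So $q\cup q'\in\dQ$.
\end{proof}

\begin{lemma}\label{Extension}
Let $q\in\dQ$.
\begin{enumerate}
\item If $a<a'$, then $q\cup\{\cmp(a,a',\theta)\}\in\dQ$ for all sufficiently large $\theta<\kappa$.
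\item For all $a$, $t$ and $v$, there is $w$ with $q\cup\{\val(a,t,v,w)\}\in\dQ$.
\item If $q$ contains no statement $\val(a',t,v,w')$ with $a\leq_ta'$, then (2) holds for all sufficiently large $w<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\theta$ with $a<_\theta a'$ which exceeds every $t$ occurring in a $\val$-statement of $q$. For these $t$, the relation $\leq_t^q$ is unchanged.

For (2), let $w_0$ be the supremum of all $w'$ such that $\val(a',t,v,w')\in q$ for some $a'\leq_t^qa$. Then $w_0<\kappa$. By transitivity, $w_0\leq w''$ whenever $\val(a'',t,v,w'')\in q$ and $a\leq_t^qa''$, so $w_0$ works. In the situation of (3), there is no such $a''$, so every $w\geq w_0$ works.
\end{proof}

Let $H$ be $\dQ$-generic over $V$. We work in $V[H]$ for the rest of this section. Cofinalities are preserved, no sequences of length ${<}\,\kappa$ are added, and $\kappa^{<\kappa}=\kappa$ still holds. By Lemma \ref{Extension} (2), the $\val$-statements in $\bigcup H$ define total functions $b_a$. These satisfy all $\cmp$-statements in $\bigcup H$. Fix $N\geq1$. For $d\in D_N$, let
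$$b_d(t,v):=\max_{1\leq j\leq N}b_{(j,d(j))}(t,v).$$

\begin{lemma}\label{Tower}
Let $d,e\in D_N$.
\begin{enumerate}
\item If $d\leq e$, there is $\theta<\kappa$ such that $b_d(t,v)\leq b_e(t,v)$ for all $t\geq\theta$ and all $v$.
\item If $d\not\leq e$ and $\gamma<\kappa$, there is $v<\kappa$ such that $b_d(t,v)\geq\gamma$ and $b_e(t,v)=0$ for all $t<\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{Extension} (1). For (2), fix $j$ with $e(j)<d(j)$. Given $q\in\dQ$, choose $v$ not occurring in $q$. For all $t<\gamma$, add $\val((j,d(j)),t,v,\gamma)$ and the statements $\val((i,e(i)),t,v,0)$ for $1\leq i\leq N$. The result is a condition, because $(j,d(j))\leq_t(i,e(i))$ never holds. Now use genericity.
\end{proof}

We turn to the posets on which the game will be played. Let $\Sigma:=(\kappa\times\kappa)\cup\{*\}$, where $*$ is called the \emph{blank}. One should think of $b_d(t,v)$ as a deadline: after an entry $(t,v)$, a chain has to be continued no later than at position $b_d(t,v)$.

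\begin{definition}
Let $x\in\Sigma^\kappa$ and $d\in D_N$. A \emph{$d$-chain in $x$} is a strictly increasing sequence $(\xi_n)_{n\in\omega}$ in $\kappa$ such that
\begin{enumerate}
\item each $x(\xi_n)$ is a pair $(t_n,v_n)$,
\item $(t_n)_{n\in\omega}$ is increasing and $\sup_nt_n=\sup_n\xi_n$,
\item $\xi_{n+1}\leq b_d(t_n,v_n)$ for all $n$.
\end{enumerate}
We call $\sup_n\xi_n$ the \emph{limit} of the chain. For $s\in\Sigma^{<\kappa}$, let $[s]:=\{x\in\Sigma^\kappa\;|\;s\subseteq x\}$ and
$$[s,d]:=\{x\in[s]\;|\;\text{there is no $d$-chain in $x$ with limit }{>}\,|s|\}.$$
The poset $\dP_N$ is the set $\Sigma^{<\kappa}\times D_N$, where $(s',d')\leq(s,d)$ if $[s',d']\subseteq[s,d]$. The space $X_N$ is $\Sigma^\kappa$ with the topology generated by all sets $[s]$ and $[s,d]$.
\end{definition}

Let $\bar s\in\Sigma^\kappa$ be $s$ followed by blanks. Any $x\in[s]$ with only finitely many nonblank entries beyond $s$ lies in $[s,d]$. In particular, $\bar s\in[s,d]$.

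\begin{lemma}\label{Order}
Let $(s,d),(s',e)\in\dP_N$.
\begin{enumerate}
\item If $x\in[s,d]$ and $|s|\leq\gamma<\kappa$, then $[x\uhr\gamma,d]\subseteq[s,d]$.
\item If $b_d(t,v)\leq b_e(t,v)$ for all $t\geq|s|$ and all $v$, then $[s,e]\subseteq[s,d]$.
\item If $(s',e)\leq(s,d)$, then $s\subseteq s'$ and $d\leq e$.
\item For $1\leq j\leq N$, the map $(s,d)\mapsto d(j)$ is a $\kappa^{+j}$-gauge on $\dP_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that whether a sequence with supremum ${\leq}\,\gamma$ is a $d$-chain in $x$ depends only on $x\uhr\gamma$. For (2), note that every $d$-chain with limit ${>}\,|s|$ has a tail which is an $e$-chain.

For (3), all $x\in[s']$ with finitely many nonblank entries beyond $s'$ must extend $s$, so $s\subseteq s'$. Suppose $d\not\leq e$. Let $\delta:=|s'|$ and take $v$ as in Lemma \ref{Tower} (2) for $\gamma:=\delta+\omega$. Let $x$ extend $s'$, with $x(\delta+n)=(\delta+n,v)$ for $n\in\omega$ and blanks afterwards. Then $(\delta+n)_{n\in\omega}$ is a $d$-chain in $x$, whereas no $e$-chain in $x$ can have a term ${\geq}\,\delta$. So $x\in[s',e]\smallsetminus[s,d]$, a contradiction.

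The map in (4) is monotone by (3). Given $(s,d)$ and $e\geq d$, parts (1) and (2) together with Lemma \ref{Tower} (1) show that $(\bar s\uhr\gamma,e)\leq(s,d)$ for all large $\gamma<\kappa$. So the map is unbounded below every condition.
\end{proof}

By (3), the order on $\dP_N$ is antisymmetric.

\begin{lemma}\label{Space}
$X_N$ is a zero-dimensional Hausdorff space in which the sets $[s,d]$ are clopen. Every nonempty intersection of fewer than $\kappa$ open sets contains some $[s,d]$.
\end{lemma}

\begin{proof}
The sets $[s]$ are clopen and separate points. Since $\kappa$ is regular and uncountable, the limit of any chain is below $\kappa$. So if $x\notin[s,d]$, then $[x\uhr\gamma]\cap[s,d]=\emptyset$ for some $\gamma<\kappa$. Hence $[s,d]$ is closed.

Now let $x$ lie in $[s]$ and in $[s_i,d_i]$ for all $i<\delta$, where $\delta<\kappa$. Let $e\in D_N$ bound all $d_i$. Let $\gamma<\kappa$ exceed $|s|$, all $|s_i|$ and the thresholds from Lemma \ref{Tower} (1) for all pairs $d_i\leq e$. By Lemma \ref{Order}, $[x\uhr\gamma,e]\subseteq[x\uhr\gamma,d_i]\subseteq[s_i,d_i]$ for all $i$, and clearly $[x\uhr\gamma,e]\subseteq[s]$.
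\end{proof}

If COM remembers all earlier moves, she can break every chain by waiting until its deadline has passed:

\begin{lemma}\label{Strategic}
$\dP_N$ is $\kappa^+$-cc and $\kappa$-strategically closed.
\end{lemma}

\begin{proof}
Since $\bar s\in[s,d]\cap[s,e]$, Lemma \ref{Space} shows that conditions with the same first entry are compatible. This gives the chain condition.

When INC has just played $(s,d)$, let COM answer with $(\bar s\uhr\gamma,d)$. Here $\gamma<\kappa$ is chosen larger than $|s|$ and larger than all $b_e(t,v)$, where $e$ occurs in one of the moves so far and $(t,v)$ is an entry of $s$. At limit stages, she plays any lower bound. We have to show that one exists.

Let $(s_i,d_i)_{0<i<\delta}$ be such a play of limit length $\delta<\kappa$ and let $s:=\bigcup_is_i$. By Lemma \ref{Space}, it suffices to show that $\bar s\in[s_i,d_i]$ for every $i$. Suppose that $(\xi_n)_{n\in\omega}$ is a $d_i$-chain in $\bar s$ with limit $\gamma>|s_i|$. Then $\gamma\leq|s|$.

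If $\gamma<|s|$, choose $i'>i$ with $|s_{i'}|\geq\gamma$. The same sequence is a $d_i$-chain in $\bar s_{i'}$, although $\bar s_{i'}\in[s_{i'},d_{i'}]\subseteq[s_i,d_i]$. This is impossible.

If $\gamma=|s|$, choose an odd $i'>i$ with $\xi_0<|s_{i'}|$. As $|s_{i'}|<\gamma$, there is a last $n$ with $\xi_n<|s_{i'}|$. The answer of COM at stage $i'+1$ adds only blanks, so
$$\xi_{n+1}\geq|s_{i'+1}|>b_{d_i}(s(\xi_n)).$$
This contradicts the definition of a chain.
\end{proof}

\section{Proving the Main Theorems}

\subsection{The Hierarchy of Tactics}\hfill

The remaining ingredient for Theorems \ref{Thm1} and \ref{Thm2} is the lower bound. In each round, we first decide the answer of COM and only afterwards decide a deadline belonging to the opening move of INC. Lemma \ref{AllBlocks} guarantees that some such deadline can still be made arbitrarily large.

\begin{theorem}\label{LowerBound}
Let $k\geq1$ and $N:=k(k+2)$. In $V[H]$, COM has no winning $(k,\kappa)$-tactic on $\dP_N$.
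\end{theorem}

\begin{proof}
Work in $V$ and let $q_0\in\dQ$ force that $\dot\sigma$ is a $(k,\kappa)$-tactic on $\dP_N$. We will find an extension of $q_0$ forcing that $\dot\sigma$ is not winning. Write $D:=D_N$.

The underlying set of $\dP_N$ belongs to $V$. For each possible argument $u$ of $\dot\sigma$, fix an antichain $A_u$, maximal below $q_0$, of conditions deciding $\dot\sigma(u)$. Say that $u=(((s_1,d_1),\dots,(s_l,d_l)),m)$ \emph{lies over} $(d_1,\dots,d_l)$. There are $\kappa$ many arguments over each $W\in D^{\leq k}$, and $|A_u|\leq\kappa$ by Lemma \ref{QBasic}. Therefore
$$F(W):=\bigcup\{\supp(r)\;|\;r\in A_u\text{ for some $u$ over }W\}$$
has size at most $\kappa$. For the same reason, there is $g(W)\in D$ such that $d'\leq g(W)$ whenever $u$ lies over $W$ and some $r\in A_u$ forces $\dot\sigma(u)=((s',d'),m')$. Let $\Delta$ be given by Lemma \ref{AllBlocks} for $g$ and $F\uhr D^k$.

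We construct a descending sequence $(q_n)_{n\in\omega}$ in $\dQ$, moves $(s_n,d_n)$ for INC and memory states $m_n$. For $n\geq1$, we also construct ordinals $t_n,v_n,\xi_n<\kappa$ such that
\begin{enumerate}
\item $d_n=\Delta(t_1,\dots,t_n)$,
\item $|s_n|=\xi_n+1$ and $s_n(\xi_n)=(t_{n-k+1},v_n)$, where $t_i:=0$ for $i\leq0$,
\item $v_n$ does not occur in $q_n$.
\end{enumerate}
Begin with $s_0:=\emptyset$, $d_0:=\Delta(\emptyset)$ and $m_0:=0$. Assume that the construction has reached $n$, and let $W_n$ be the $k$-window at $n$ of the $d_i$.

\emph{Step 1: the answer of COM.} Let $u$ consist of the $k$-window at $n$ of the moves $(s_i,d_i)$ and the state $m_n$. So $u$ lies over $W_n$. Choose $r_n\in A_u$ compatible with $q_n$, and let $r_n$ force $\dot\sigma(u)=((s_n',d_n'),m_{n+1})$. By Lemma \ref{Order} (3), $s_n\subseteq s_n'$. Let $t_{n+1}:=|s_n'|$ and $d_{n+1}:=\Delta(t_1,\dots,t_{n+1})$. Then $d_n'\leq g(W_n)\leq d_{n+1}$.

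\emph{Step 2: the next position.} Using Lemma \ref{Extension} (1), extend $q_n\cup r_n$ to a condition $q_n'$ by adding one statement $\cmp((j,d_n'(j)),(j,d_{n+1}(j)),\theta_j)$ for each $j$ with $d_n'(j)<d_{n+1}(j)$. Let $\xi_{n+1}$ be the maximum of $t_{n+1}$ and these $\theta_j$. Then
\begin{equation}\label{EqCompare}
q_n'\Vdash b_{d_n'}(t,v)\leq b_{d_{n+1}}(t,v)\text{ for all }t\geq\xi_{n+1}\text{ and all }v.
\end{equation}

\emph{Step 3: the deadline.} If $n<k$, let $q_{n+1}:=q_n'$. Assume $n\geq k$ and let $t:=t_{n-k+1}$. By Lemma \ref{AllBlocks} (2), there is $j\leq N$ such that $a:=(j,d_0(j))$ satisfies $a\leq_ta'$ for no $a'\in F(W_n)$. Since $v_n$ does not occur in $q_n$, every statement $\val(a',t,v_n,w')$ in $q_n'$ belongs to $r_n$, and so has $a'\in F(W_n)$. By Lemma \ref{Extension} (3), there is $w\geq\xi_{n+1}$ such that $q_{n+1}:=q_n'\cup\{\val(a,t,v_n,w)\}$ is a condition. Then
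\begin{equation}\label{EqDeadline}
q_{n+1}\Vdash\xi_{n+1}\leq b_{d_0}(t_{n-k+1},v_n).
\end{equation}

\emph{Step 4: the move of INC.} Choose $v_{n+1}<\kappa$ not occurring in $q_{n+1}$. Obtain $s_{n+1}$ by padding $s_n'$ with blanks to length $\xi_{n+1}$ and then appending $(t_{n-k+2},v_{n+1})$. This completes the construction.

Let $q:=\bigcup_nq_n\in\dQ$ and work in any extension by a generic filter containing $q$. Since $s_{n+1}$ has just one nonblank entry beyond $s_n'$, we have $\bar s_{n+1}\in[s_n',d_n']$. So \eqref{EqCompare} and Lemma \ref{Order} give
$$[s_{n+1},d_{n+1}]\subseteq[s_{n+1},d_n']\subseteq[s_n',d_n'].$$
Thus $(s_0,d_0),(s_0',d_0'),(s_1,d_1),\dots$ is a legal play in which COM follows $\sigma$.

For $n\geq1$ we have $t_n\leq\xi_n<t_{n+1}$. So both sequences are strictly increasing and have the same supremum. By \eqref{EqDeadline}, $(\xi_n)_{n\geq k}$ is a $d_0$-chain in every $x$ which extends all $s_n$. No such $x$ lies in $[s_0,d_0]$. Therefore $\bigcap_n[s_n,d_n]=\emptyset$, the play has no lower bound and $\sigma$ is not winning.
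\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
The extension is $V[H]$. Fix $k\geq1$ and let $N:=k(k+2)$. Since $|\dP_N|=\kappa^{+N}$, Lemma \ref{Strategic} shows that COM has a winning $(k,\kappa^{+N})$-tactic on $\dP_N$. Let $j\leq N$ be least such that she has a winning $(k,\kappa^{+j})$-tactic. By Theorem \ref{LowerBound}, $j>0$. Let $\mu:=\kappa^{+(j-1)}$ and note that $\mu^{<\kappa}=\mu$ by Hausdorff's formula.

COM has no winning $(k,\mu)$-tactic on $\dP_N$. However, $\dP_N$ has a $\mu^+$-gauge by Lemma \ref{Order} (4), so Lemma \ref{Trade} provides a winning $(k+1,\mu)$-tactic. By Lemma \ref{Product}, COM has a winning $(k+1)$-tactic but no winning $k$-tactic on $\dP_N\times\Coll(\kappa,\mu)$. This product is $\kappa$-strategically closed because its second factor is ${<}\,\kappa$-closed.

Let $Y_k:=X_N\times\mu^\kappa$, where $\mu^\kappa$ has the basic open sets $[c]:=\{y\in\mu^\kappa\;|\;c\subseteq y\}$ for $c\in\Coll(\kappa,\mu)$. By Lemma \ref{Space}, the sets $[s,d]\times[c]$ are clopen and form a dense subset of the regular open algebra $\RO(Y_k)$. This subset is isomorphic to $\dP_N\times\Coll(\kappa,\mu)$. By Lemma \ref{Dense}, $\RO(Y_k)$ witnesses (1).

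For (2), let $X$ be the topological sum of the spaces $X_N$, $N\geq1$. The disjoint union of the posets $\dP_N$ is isomorphic to a dense subset of $\RO(X)$. So $\RO(X)$ is $\kappa^+$-cc and $\kappa$-strategically closed by Lemma \ref{Strategic}. A winning $k$-tactic on $\RO(X)$ would give one on $\dP_{k(k+2)}$, contradicting Theorem \ref{LowerBound}.
\end{proof}

By Lemma \ref{Galvin}, both conclusions of Theorem \ref{Thm1} fail in $L$. So they are independent of $\ZFC$.

\begin{proof}[Proof of Theorem \ref{Thm2}]
The space $Y_k$ is zero-dimensional and Hausdorff. By Lemma \ref{Space}, every nonempty countable intersection of open subsets of $Y_k$ contains a set $[s,d]\times[c]$. Hence $\BM(Y_k)$ is the completeness game on the poset of nonempty open subsets of $Y_k$, and the sets $[s,d]\times[c]$ are dense in this poset. By Lemma \ref{Dense}, COM has a winning $(k+1)$-tactic but no winning $k$-tactic in $\BM(Y_k)$.

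Starting from $L$ with $\kappa=\omega_1$, we obtain a model of $\CH$ in which Telg\'arsky's conjecture is witnessed by $T_3$ spaces. In $L$ itself there are no such witnesses, by Fact \ref{BDMYFact} (2).
\end{proof}

\subsection{Strong Distributivity Without Strategic Closure}\hfill

Theorem \ref{Thm3} uses none of the preceding constructions. We shoot a closed set through the complement of a stationary set, which is selected by a counting argument familiar from the study of fat sets (compare \cite{KruegerFat}).

\begin{proof}[Proof of Theorem \ref{Thm3}]
Replacing $\kappa$ by $\kappa^+$ if necessary, we may assume that $\kappa$ is regular. Let $\lambda:=(2^\kappa)^+$ and fix $\kappa^+$ pairwise disjoint stationary subsets of $\lambda\cap\cof(\omega)$. For each $\delta\in\lambda\cap\cof(\kappa)$, fix a club $C_\delta\subseteq\delta$ of order type $\kappa$. Each $C_\delta$ is disjoint from one of the stationary sets. Since $\kappa^+<\lambda$, there are a single one of them, say $E$, and a stationary $S\subseteq\lambda\cap\cof(\kappa)$ such that $C_\delta\cap E=\emptyset$ for all $\delta\in S$.

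Let $\dS$ consist of the closed subsets of $\lambda$ which have size ${<}\,\kappa$ and are disjoint from $E$, ordered by end-extension. Fix a large regular $\Theta$.

\begin{claim}
$\dS$ is not $(\omega+1)$-strategically closed.
\end{claim}

\begin{proof}
Given a strategy $\sigma$ for COM, find $M\prec H(\Theta)$ with $\dS,\sigma\in M$ and $\delta:=M\cap\lambda\in E$. As long as INC plays in $M$, the answers of $\sigma$ are in $M$. So INC can arrange that the maxima of the moves form a sequence cofinal in $\delta$. A lower bound would be closed and hence contain $\delta$, which is impossible.
\end{proof}

\begin{claim}
$\dS$ is strongly ${<}\,\kappa$-distributive.
\end{claim}

\begin{proof}
Let $p\in\dS$ and let $(U_\alpha)_{\alpha<\kappa}$ be open dense sets. Take a continuous chain $(M_i)_{i<\lambda}$ of elementary submodels of $H(\Theta)$ of size $2^\kappa$ which contain these objects and $\dS$, such that $i\subseteq M_i$ and $M_i^{<\kappa}\subseteq M_{i+1}$. Choose $\delta\in S$ above $\kappa$ with $M_\delta\cap\lambda=\delta$. Then $M:=M_\delta$ is closed under sequences of length ${<}\,\kappa$.

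We choose a descending sequence of nonempty conditions $p_\alpha\in M\cap U_\alpha$ below $p$ such that $C_\delta$ meets each interval $[\max p_\alpha,\max p_{\alpha+1})$. The initial and successor steps are possible by elementarity. At a limit $\alpha<\kappa$, the sequence $(p_\beta)_{\beta<\alpha}$ is in $M$, so $\gamma:=\sup_{\beta<\alpha}\max p_\beta$ is below $\delta$. Thus $\gamma\in C_\delta$, and so $\gamma\notin E$. Hence $\bigcup_{\beta<\alpha}p_\beta\cup\{\gamma\}$ is a condition in $M$, and we extend it to $p_\alpha\in M\cap U_\alpha$.
\end{proof}

Finally, let $\omega<\delta\leq\kappa$. A winning strategy for COM in $G(\dS,\delta)$ would contradict the first claim. A winning strategy for INC would also win $G(\dS,\kappa)$, contradicting the second claim and Fact \ref{JakobFact}.
\end{proof}

\section{Open Questions}

In our model, $2^\kappa>\kappa^{+\omega}$. On the other hand, Brian and Dow (see \cite{BrianDow}) showed from large cardinals that the conclusion of Fact \ref{BDMYFact} (1) can fail while $\GCH$ holds. This suggests the following:

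\begin{question}
Is it consistent with $\GCH$ that for every $k$ some complete Boolean algebra admits a winning $(k+1)$-tactic but no winning $k$-tactic?
\end{question}

The algebras in Theorem \ref{Thm1} (1) contain a factor $\Coll(\kappa,\mu)$, where $\mu$ is found by a minimality argument. We do not know whether collapsing can be avoided.

\begin{question}
Can every level of the hierarchy be realized by an $\aleph_2$-cc complete Boolean algebra?
\end{question}

Lastly, the theorem of Brian, Dow, Milovich and Yengulalp requires a weak form of regularity. For arbitrary Hausdorff spaces, Theorem \ref{Thm2} shows that Telg\'arsky's conjecture cannot be refuted, but it leaves open whether it can be proved.

\begin{question}
Does $\ZFC$ prove that for every $k$ some Hausdorff space admits a winning $(k+1)$-tactic but no winning $k$-tactic?
\end{question}

\end{document}
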